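\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{setting}[theorem]{Setting}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\Net}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\sg}{\varsigma}
\newcommand{\dg}{\mathsf D}

\begin{document}

\title{Sharp limits for learning-based approximations\\
of high-dimensional semilinear\\ partial differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Multilevel Picard (MLP) schemes compute point values of solutions of semilinear
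heat equations at a cost which is polynomial in the dimension $d$ and in the
reciprocal of the accuracy $\eps$. They also show that these solutions can be
represented by neural networks of polynomial size if the data can. It is natural
to hope that methods which learn the solution from simulated data, such as the
deep BSDE method, admit the same guarantee. We prove that they do not. For every
Lipschitz nonlinearity which is not affine on the range of the data, the number
of independent paths needed to compute one point value is
$\exp(\Theta(\eps^{-1}\ln(e+\eps d)))$ for $d\ge\eps^{-1}$, whatever the
architecture and the optimizer. If the initial value is itself a network of
polynomial size, then training with inexact gradients still fails, and so does
all polynomial-time training on random samples if one-way functions exist.
Finally, we allow arbitrary adaptive evaluations of the initial value and show
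that learning the solution as a function requires exactly
$d^{(\lambda+o(1))\ln(1/\eps)}$ of them. The constant $\lambda$ is explicit and
is the same for all Lipschitz nonlinearities.
\end{abstract}

\tableofcontents

\section{Introduction}

A central task in the numerical analysis of nonlinear partial differential
equations (PDEs) is to decide which methods overcome the curse of dimensionality,
that is, which methods reach accuracy $\eps$ in dimension $d$ at a cost bounded by
a polynomial in $d$ and $\eps^{-1}$. Two families of methods are the main
candidates.

The first family learns the solution from simulated data. See \cite{BD,GLW} for
regression methods, \cite{EHJ17} for the deep BSDE method, \cite{Split,HPW} for
deep splitting and deep backward schemes, and \cite{PINN,DGM} for methods which
minimize a residual at random points. The second family nests simulations. It
contains branching diffusion methods \cite{Branch} and full-history recursive
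multilevel Picard (MLP) schemes \cite{EHJK,HJKNW}.

For semilinear heat equations with Lipschitz nonlinearities, MLP schemes are known
to overcome the curse of dimensionality on arbitrary time horizons, both in the
$L^2$-sense \cite{HJKNW} and in the $L^p$-sense \cite{HJKP}. Through these schemes
one also knows that neural networks of polynomial size approximate the solutions
whenever they approximate the data \cite{AJKKP,HJKN,MS}. Together with
generalization bounds \cite{BGJ} and a posteriori estimates \cite{HL}, such results
suggest that the first family might overcome the curse of dimensionality on the
same class of equations, and that only an analysis of the training is missing; see
the surveys \cite{Overview,EHJ22}. This article shows that no such analysis can
exist, and it determines what learning does cost.

Fix $T,B\in(0,\infty)$ and a Lipschitz continuous $f\colon\R\to\R$. Write
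$\G_d=C(\R^d,[-B,B])$, and for $g\in\G_d$ let $u^g$ be the bounded mild solution of
\begin{equation}\label{pde}
\partial_t u=\tfrac12\Delta_x u+f(u)\quad\text{on }(0,T]\times\R^d,
\qquad u(0,\cdot)=g .
\end{equation}
Algorithms know $d$, $T$, $B$, and $f$ completely, are measurable, and may be
randomized. An MLP scheme computes $u^g(T,0)$ with root-mean-square error $\eps$
from $O(\eps^{-2-\delta})$ values of $g$, for every $\delta>0$ and uniformly in
$d$. Our first result is to be compared with this bound.

\begin{theorem}\label{th1}
Assume that $f$ is not affine on $[-B,B]$. Let $X_1,X_2,\dots$ be independent with
law $\mathrm N(0,TI_d)$, and let $N^{\mathrm{ind}}(d,\eps)$ be the least $N$ for
which some algorithm computes from $(X_i,g(X_i))_{i\le N}$ a number $A$ with
$\E|A-u^g(T,0)|^2\le\eps^2$ for all $g\in\G_d$. Then there exist
$c,C,\eps_0\in(0,\infty)$ such that for all $\eps\in(0,\eps_0]$ and
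$d\ge\eps^{-1}$ it holds that
\begin{equation}
c\,\eps^{-1}\ln(e+\eps d)\le\ln N^{\mathrm{ind}}(d,\eps)\le
C\,\eps^{-1}\ln(e+\eps d).
\end{equation}
\end{theorem}

The points $X_i$ are the end points of independent Brownian paths started at the
origin. In their standard form, the methods in \cite{Split,BD,EHJ17,GLW,HPW} see
$g$ only at such points. The rest of each path carries no information about $g$.
The lower bound therefore applies to these methods for every time grid, basis,
architecture, loss, and optimizer, even with unlimited computing time. For
$\eps=1/d$ they need $e^{cd}$ paths, and for fixed $\eps$ they need at least of
the order of $d^{c/\eps}$ paths. The hypothesis on $f$ cannot be dropped, since
plain Monte Carlo needs $O(\eps^{-2})$ paths if $f$ is affine. The theorem covers
the sine-Gordon nonlinearity and, after the usual truncation, the Allen--Cahn
nonlinearity.

One may hope to escape Theorem~\ref{th1} by sampling differently, by using
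derivatives of $g$, or by assuming that $g$ is a small network. To state our second
result we use the following notions.
\begin{itemize}
\item A \emph{query} at $x$ returns $g(x)$ and those derivatives of $g$ at $x$
which exist. An algorithm making finitely many adaptive queries is
\emph{separated} if for every $g\in\G_d$, with probability at least $1-2^{-d}$,
any two distinct query points have distance at least $1/d$ in the maximum norm.
\item A \emph{statistical query} consists of a measurable
$\varphi\colon\R^d\times\R\to[-1,1]$ and a probability measure $\mu$ on $\R^d$
with density at most $d^{d/2}$. It is answered by an adversarially chosen number
within $2^{-d}$ of $\int\varphi(x,g(x))\,\mu(dx)$.
\item $\Net_{d,\kappa}$ is the set of $g\in\G_d$ realized by a ReLU network with at
most $d^\kappa$ parameters, each of modulus at most $d^\kappa$.
\end{itemize}

\begin{theorem}\label{th2}
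Assume that $f$ is not affine on $[-B,B]$. Then there exist $c>0$ and
$\kappa\in\N$ with the following property. In each of the cases below and for all
sufficiently large $d$, there is a $g\in\G_d$ with Lipschitz constant at most
$d^2/c$ on which the output $A$ of the algorithm satisfies
$\E|A-u^g(T,0)|\ge c\,d^{-4}$.
\begin{enumerate}[label=(\roman*)]
\item\label{c1} The algorithm is separated.
\item\label{c2} The algorithm sees $g$ only through at most $2^d$ statistical
queries.
\item\label{c3} The algorithm is separated and runs on a probabilistic Turing
machine in time polynomial in $d$, and there exists a one-way function secure
against circuits of polynomial size.
\end{enumerate}
In cases \ref{c2} and \ref{c3} one can choose $g\in\Net_{d,\kappa}$. If
$f\in C^2(\R,\R)$, then all of this also holds with Lipschitz constant $1$ and
with $d^{-8}$ in place of $d^{-4}$.
\end{theorem}

Suppose that each query point is drawn, conditionally on everything seen so far,
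from a density bounded by $M^d$ with $M$ fixed. Then $N$ points violate the
separation with probability at most $N^2(2M/d)^d$. For large $d$, every such method
with at most $d^{d/3}$ points is thus separated. This includes uniform sampling
from a cube, as in \cite{PINN,DGM}, and adaptive resampling with such densities.
Each bounded component of the gradient of an expected loss is a statistical query,
so case~\ref{c2} covers gradient methods whose gradients are known to $d$ binary
digits. Case~\ref{c3} covers minibatch stochastic gradient descent, Adam, and every
other polynomial-time optimizer. Its initial values are small networks, so the
obstruction is the training and not the expressive power of networks.

By case~\ref{c1}, an accurate method has to evaluate $g$ at points very close to
each other, as the nested simulations of an MLP scheme do. One may then try to use
MLP values as labels and learn the whole function $u^g(T,\cdot)$. Our third result
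gives the exact price of this, and of every other approach based on values of $g$.

\begin{theorem}\label{th3}
Let $\sigma\in(0,\infty)$ and let $f$ be any Lipschitz continuous function. Let
$N^{\mathrm{fun}}(d,\eps)$ be the least $N$ for which some algorithm evaluates $g$
at no more than $N$ adaptively chosen points and then returns a function $v$,
determined by the observed values and its internal randomness, with
\[
\E\int|v(x)-u^g(T,x)|^2\,\mathrm N(0,\sigma^2I_d)(dx)\le\eps^2
\qquad\text{for all }g\in\G_d .
\]
Then
\begin{equation}
\lim_{\eps\searrow0}\ \sup_{d\ge1/\eps}\
\left|\frac{\ln N^{\mathrm{fun}}(d,\eps)}{\ln(d)\ln(1/\eps)}
-\frac{2}{\ln(1+T/\sigma^2)}\right|=0 .
\end{equation}
\end{theorem}

Learning the solution is thus never polynomial on $\G_d$, but it is always
quasi-polynomial, and to leading order in the exponent the nonlinearity neither
helps nor hurts. The upper bound is not a consequence of smoothness, since $f$ is
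only Lipschitz continuous and $u^g(T,\cdot)$ need not be smooth.

The scope of these results is as follows. They are worst-case statements, and they
do not contradict the success of deep learning on data with special structure.
They do not concern algorithms which read the weights of $g$ and assemble a network
as in \cite{HJKN}. The upper bounds count evaluations of $g$ only.

We now sketch the proofs. Let $g$ oscillate around a level at which $f$ is curved.
The heat flow removes the oscillation after a short time $\tau$. During this time
the curvature of $f$ turns the oscillation into a shift of the mean of order
$\tau$, and this shift survives until time $T$ (Proposition~\ref{response}). Hence
$u^g(T,0)$ measures the lifetime of the oscillation. The lifetime is a property of
pairs of nearby points, and independent or separated samples contain no such pairs.
Random fields with different lifetimes and indistinguishable samples then give the
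lower bounds in Theorems~\ref{th1} and~\ref{th2}. For Theorem~\ref{th3} we show
that the Hermite coefficients of degree at most $k$, observed at $k+1$ times,
determine $u^g(T,\cdot)$ up to an error of order $(1+T/\sigma^2)^{-k/2}$.
Conversely, a difference of two solutions of mean degree $k$ cannot decay faster
than this.

Several ingredients come from earlier work. Estimating low-degree coefficients is
the algorithm of \cite{LMN}. Lower bounds for nonlinear functionals through
indistinguishable samples are common in statistics; see, for example, \cite{KV}.
The hardness of learning pseudorandom functions goes back to \cite{GGM} and was
transferred to networks with Gaussian inputs in \cite{DV}. For statistical queries
and gradient methods see \cite{BFJKMR,Kearns,SSS}, and for sampling lower bounds
on network classes see \cite{GV}. The hardness results for networks concern the
recovery of a function and do not by themselves restrict the computation of
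$u^g(T,0)$, which is easy for affine $f$ however hard $g$ is to learn. The proof of
Theorem~\ref{th3} adapts determining modes \cite{FP}, their insertion at discrete
times \cite{HOT}, and the Dirichlet quotient method \cite{AN,BT} to Gaussian
spaces, where the constants do not depend on $d$. The failure of one particular
MLP scheme for a gradient-dependent nonlinearity was shown in \cite{HN}. We are not
aware of an earlier result which separates learning-based methods from MLP schemes
for \eqref{pde}.

Section~\ref{s2} contains stability estimates for \eqref{pde} on Gaussian spaces.
Section~\ref{s3} quantifies the effect of oscillating initial values and constructs
the hard instances. Section~\ref{s4} combines these results to prove the three
theorems.

\section{Stochastic fixed-point equations on Gaussian spaces}\label{s2}

This section provides an upper and a lower bound for the difference of two
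solutions (Lemmas~\ref{stab} and~\ref{backward}) and two Monte Carlo estimates
(Proposition~\ref{mlp} and Lemma~\ref{regress}). All of them are uniform in the
dimension.

\subsection{Setting and Hermite expansions}

\begin{setting}\label{set}
Let $T,B\in(0,\infty)$, $L\in[0,\infty)$, $d\in\N$, and let $f\colon\R\to\R$ be
$L$-Lipschitz continuous. Let $W$ be a standard Brownian motion in $\R^d$, let
$\gamma_s$ be the law of $W_s$, and let $P_t\varphi(x)=\E\varphi(x+W_t)$. For
continuous $g$ of at most polynomial growth let $u^g$ be the unique continuous
function of at most polynomial growth with
\begin{equation}\label{fix}
u(t)=P_tg+\int_0^tP_{t-s}f(u(s))\,ds,\qquad t\in[0,T]
\end{equation}
(see \cite{BGHJ}). Let $R$ be the least integer with $R\ge(B+|f(0)|T)e^{LT}$.
\end{setting}

Setting~\ref{set} is in force from now on. Gronwall's inequality gives
$|u^g|\le R$ for $g\in\G_d$, so we may clip every estimate of a value of $u^g$ to
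$[-R,R]$. The letters $c$ and $C$ denote positive constants which may change from
line to line and depend only on $f$, $T$, $B$, and, where it occurs, $\sigma$.

For $s>0$ let $(H^s_\nu)_{\nu\in\N_0^d}$ be the orthonormal Hermite basis of
$L^2(\gamma_s)$, where $H_\nu^s$ has degree $|\nu|=\sum_i\nu_i$. Let
$\varphi=\sum_\nu\varphi_\nu H^s_\nu$, let $t\in[0,s)$, and let $X,X'$ be jointly
Gaussian with law $\gamma_s$ and cross-covariance $rsI_d$. We use the standard
identities (see \cite[Chapters 1 and 5]{Bog})
\begin{equation}\label{herm}
\begin{gathered}
P_tH^s_\nu=(1-t/s)^{|\nu|/2}H^{s-t}_\nu,\qquad
s\|\nabla\varphi\|^2_{L^2(\gamma_s)}=\sum_\nu|\nu|\varphi_\nu^2,\\
\E[\varphi(X)\varphi(X')]=\sum_\nu r^{|\nu|}\varphi_\nu^2 .
\end{gathered}
\end{equation}
Given $S\ge T$, let $\|\cdot\|_t$ be the norm of $L^2(\gamma_{S-t})$, where
$\gamma_0=\delta_0$. Let $\Pi^t_k$ be the orthogonal projection in this space onto
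the polynomials of degree at most $k$, and put $r(s,t)=((S-t)/(S-s))^{1/2}$. For
$0\le s\le t\le T$ with $s<S$ it follows that
\begin{equation}\label{decay}
\|P_{t-s}\varphi\|_t\le\|\varphi\|_s,\qquad
\|P_{t-s}(I-\Pi^s_k)\varphi\|_t\le r(s,t)^{k+1}\|(I-\Pi_k^s)\varphi\|_s,
\end{equation}
and that $\Pi^t_kP_{t-s}=P_{t-s}\Pi^s_k$.

\subsection{Upper and lower stability estimates}

\begin{lemma}\label{stab}
Let $S\ge T$ and $0\le t_0\le t\le T$. Let $w$ be the difference of two solutions
of \eqref{fix} started at time $t_0$, and put $\ell(s)=\|P_{s-t_0}w(t_0)\|_s$. Then
\[
\|w(t)\|_t\le\ell(t)+Le^{LT}\int_{t_0}^t\ell(s)\,ds
\qquad\text{and}\qquad \|w(t)\|_t\le e^{LT}\|w(t_0)\|_{t_0}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{stab}]
By \eqref{fix} and \eqref{decay} we have
$\|w(t)\|_t\le\ell(t)+L\int_{t_0}^t\|w(s)\|_s\,ds$ and
$\ell(t)\le\|w(t_0)\|_{t_0}$. Both claims follow from Gronwall's inequality.
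\end{proof}

\begin{lemma}\label{backward}
Let $S>T$ and $\rho=r(0,T)$. Let $g,g'\in\G_d$ be distinct and locally Lipschitz
continuous, let $w=u^g-u^{g'}$, and assume that
$\Lambda_0=S\|\nabla w(0)\|_0^2/\|w(0)\|_0^2$ is finite. Then
\[
\|w(T)\|_T\ge e^{-LT}\rho^{\Lambda_0+L^2ST}\|w(0)\|_0 .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{backward}]
Let $z(t),F(t)\in\ell^2(\N_0^d)$ be the coefficient vectors of $w(t)$ and of
$f(u^g(t))-f(u^{g'}(t))$ in the basis $(H^{S-t}_\nu)$. Let $\dg$ be multiplication
by $|\nu|$, and put $\beta(t)=1/(2(S-t))$. By \eqref{fix} and \eqref{herm} it holds
coordinatewise that
\[
z'=-\beta\dg z+F,\qquad\text{where}\quad |F|\le L|z|
\quad\text{and}\quad\int_0^T\beta\,dt=\ln(1/\rho).
\]
In particular $(|\nu|z_\nu^2)'+\beta|\nu|^2z_\nu^2\le F_\nu^2/\beta$. Integrating
and summing over $\nu$ shows that $\dg z$ and $z'$ belong to $L^2(0,T;\ell^2)$.
Hence $|z|^2$ and $\langle\dg z,z\rangle$ are absolutely continuous and may be
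differentiated termwise.

As long as $z\ne0$, put $\Lambda=\langle\dg z,z\rangle/|z|^2$ and
$x=|(\dg-\Lambda)z|/|z|$. Then $\Lambda(0)=\Lambda_0$ by \eqref{herm}. Since
$(\dg-\Lambda)z$ is orthogonal to $z$, we get
\[
\Lambda'=\frac{2\langle(\dg-\Lambda)z,z'\rangle}{|z|^2}
\le-2\beta x^2+2Lx\le\frac{L^2}{2\beta}\le L^2S .
\]
Consequently $(\ln|z|)'\ge-\beta\Lambda-L\ge-\beta(\Lambda_0+L^2ST)-L$. This shows
that $z$ never vanishes, and integration over $[0,T]$ gives the claim.
\end{proof}

\subsection{Monte Carlo approximations}

The next statement is the known complexity bound for MLP schemes; see
\cite[Section~3]{HJKNW} and, for $L^p$-errors, \cite[Proposition~4.4]{HJKP}.

\begin{proposition}\label{mlp}
For all $\eta\in(0,1]$ and $(t,x)\in[0,T]\times\R^d$ there is a randomized
algorithm which, for every $g\in\G_d$, uses at most $C\eta^{-3}$ values of $g$ and
returns $U\in[-R,R]$ with $\E|U-u^g(t,x)|^2\le\eta^2$.
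\end{proposition}

\begin{lemma}\label{regress}
Let $s>0$ and $\varphi\in L^2(\gamma_s)$. Let $(X_i,Y_i)_{i\le N}$ be i.i.d.\ with
$X_i\sim\gamma_s$, $|Y_i|\le R$, and $\E|Y_i-\varphi(X_i)|^2\le\eta^2$. Then the
polynomial
\[
p=\sum_{|\nu|\le k}\Bigl(\frac1N\sum_{i=1}^NY_iH^s_\nu(X_i)\Bigr)H^s_\nu
\quad\text{satisfies}\quad
\E\Bigl\|p-\sum_{|\nu|\le k}\varphi_\nu H^s_\nu\Bigr\|^2_{L^2(\gamma_s)}
\le\eta^2+\frac{R^2}{N}\binom{d+k}{k}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{regress}]
The mean of $p$ is the projection of $x\mapsto\E[Y_1\mid X_1=x]$, so the squared
bias is at most $\eta^2$. Each of the $\binom{d+k}{k}$ coefficients has variance at
most $R^2/N$.
\end{proof}

\section{Oscillating initial values}\label{s3}

In this section we assume that $f$ is not affine on $[-B,B]$.
Proposition~\ref{response}, which rests on the elementary Lemma~\ref{touch},
relates $u^g(T,0)$ to the lifetime of the oscillations of $g$. We apply it to random
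tensor fields in Lemma~\ref{tensor} and to random sign patterns in
Lemma~\ref{grid}.

\subsection{The response of the solution to an oscillation}

\begin{lemma}\label{touch}
There exist $b\in(-B,B)$, $p\in[-L,L]$, $\sg\in\{-1,1\}$, and $c_0>0$ such that
$\sg\,(f(b+z)-f(b)-pz)\ge c_0z^2$ for all $|z|\le B-|b|$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{touch}]
Let $l$ be the affine function which agrees with $f$ at $\pm B$. Choose $\sg$ such
that $\sg(f-l)$ is negative somewhere in $(-B,B)$. For small $c_0>0$ the function
$v\mapsto\sg(f(v)-l(v))+c_0(B^2-v^2)$ is still negative somewhere, and it vanishes
at $\pm B$. Its minimum over $[-B,B]$ is thus attained at an interior point $b$.
Minimality is the claimed inequality with $p=l'+2\sg c_0b$. Using it for both signs
of $z$ gives $|p|\le L$.
\end{proof}

For a bounded random function $\psi$ on $\R^d$, independent of $W$, define
\begin{equation}\label{mdef}
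m(t)^2=\E\bigl|(P_t\psi)(W_{T-t})\bigr|^2=\E[\psi(X)\psi(X')],\qquad m(t)\ge0 .
\end{equation}
Here $X=\xi+\zeta$ and $X'=\xi+\zeta'$, where $\xi\sim\gamma_{T-t}$ and
$\zeta,\zeta'\sim\gamma_t$ are independent of each other and of $\psi$. The
function $m$ is non-increasing, because $(P_t\psi)(W_{T-t})$ is the conditional
expectation of $\psi(W_T)$ given $\psi$ and $(W_s)_{s\le T-t}$. For $b\in\R$ let
$y$ solve $y'=f(y)$, $y(0)=b$. For $\sg\in\{-1,1\}$ and continuous $\psi$ put
\[
J(\psi)=\sg\,\bigl(\E u^{b+\psi}(T,0)-y(T)\bigr).
\]

\begin{proposition}\label{response}
There exist $b\in(-B,B)$, $\sg\in\{-1,1\}$, and a rational
$a\in(0,\min\{1,B-|b|\})$, all independent of $d$, such that every random
continuous $\psi\colon\R^d\to[-a,a]$ satisfies
\begin{equation}\label{resp1}
c\int_0^Tm(t)^2\,dt-C\int_0^T\sqrt{t\,m(t)}\,dt\le J(\psi)\le C\int_0^Tm(t)\,dt .
\end{equation}
If $f\in C^2(\R,\R)$, then there is also a choice of $b$, $\sg$, $a$, and
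$\tau\in(0,T)$ for which
\begin{equation}\label{resp2}
c\int_0^Tm(t)^2\,dt-Cm(\tau)\le J(\psi)\le C\int_0^Tm(t)^2\,dt+Cm(\tau).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{response}]
Let $p\colon[0,T]\to[-L,L]$ be continuous, and put
\[
Z(t)=e^{\int_0^tp(s)\,ds}P_t\psi,\qquad F=f(y+Z)-f(y)-pZ,\qquad
w=u^{b+\psi}-y-Z .
\]
Since $Z(t)=P_t\psi+\int_0^tP_{t-s}(p(s)Z(s))\,ds$, equation \eqref{fix} gives
$w(t)=\int_0^tP_{t-s}(Vw+F)(s)\,ds$. Here $V=(f(y+Z+w)-f(y+Z))/w$, with $V=0$ where
$w=0$, so that $|V|\le L$. The Feynman--Kac formula for this linear equation yields
\begin{equation}\label{fk}
J(\psi)=\sg\,\E Z(T,0)+\E\int_0^Te^{\int_t^TV(s,W_{T-s})\,ds}\,
\sg F(t,W_{T-t})\,dt .
\end{equation}
The exponential weight lies in $[e^{-LT},e^{LT}]$, the $L^2$-norm of
$Z(t,W_{T-t})$ lies between $e^{-LT}m(t)$ and $e^{LT}m(t)$, and
$|\E Z(T,0)|\le Cm(T)$.

To prove \eqref{resp1}, take $b$, $\sg$, and the constant $p$ from
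Lemma~\ref{touch}, and take $a<\min\{1,e^{-LT}(B-|b|)\}$. Then $|Z|\le B-|b|$ and
$|F|\le2L|Z|$. The difference between $F$ and $f(b+Z)-f(b)-pZ$ is at most
$2L|y(t)-b|\le Ct$, and it is also at most $2L|Z|$. Therefore
\[
\sg F\ge c_0Z^2-C\min\{t,|Z|\}\ge c_0Z^2-C\sqrt{t|Z|}.
\]
Insert these bounds into \eqref{fk} and use Jensen's inequality. This gives
\eqref{resp1} up to a term $Cm(T)$ on each side. As $m$ is non-increasing and
$m\le1$, this term is bounded both by $C\int_0^Tm\,dt$ and by
$C\int_0^T\sqrt{tm}\,dt$.

To prove \eqref{resp2}, take $b\in(-B,B)$ with $f''(b)\ne0$, let $\sg$ be the sign
of $f''(b)$, and let $p(t)=f'(y(t))$. Taylor's theorem gives $|F|\le CZ^2$ on
$[0,T]$. If $a$ and $\tau$ are small, it also gives $\sg F\ge cZ^2$ on $[0,\tau]$.
Now \eqref{resp2} follows from \eqref{fk}, since $m(t)^2\le m(t)\le m(\tau)$ for
$t\ge\tau$.
\end{proof}

\subsection{Random tensor fields}

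\begin{lemma}\label{tensor}
Let $a$, $b$, $\sg$ be as in \eqref{resp1}, and let $n,q\in\N$ satisfy $q\ge3$ and
$nq\le d$. Then there is a random continuous $\psi_n\colon\R^d\to[-a,a]$ such that
\begin{enumerate}[label=(\roman*)]
\item\label{t1} it holds that $cn^{-1}-Cn^{-3/2}\le J(\psi_n)\le Cn^{-1}$, and
\item\label{t2} for independent $X_i\sim\gamma_T$ and $G_i\sim\mathrm N(0,1)$, the
laws of $(X_i,\psi_n(X_i))_{i\le N}$ and $(X_i,a\sin G_i)_{i\le N}$ have total
variation distance at most $3Nq^{-n/2}$ for every $N\in\N$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{tensor}]
Split the first $nq$ coordinates of $x$ into blocks $x_1,\dots,x_n\in\R^q$, and
write $\hat x_j=x_j/|x_j|$. With independent standard normal coefficients $\theta_I$
put
\[
h(x)=\sum_{I\in\{1,\dots,q\}^n}\theta_I\prod_{j=1}^n(\hat x_j)_{I_j},
\qquad \psi=a\sin h .
\]
Then $h$ is a centered Gaussian field with variance one and covariance
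$Q(x,x')=\prod_j\langle\hat x_j,\hat x_j'\rangle$. It follows that
$\E[\psi(x)\psi(x')]=a^2e^{-1}\sinh Q(x,x')$.

Let $X,X'$ be as in \eqref{mdef} and let $r=1-t/T$. For odd $l$ apply the last
identity in \eqref{herm} to the components of the map
$x_1\mapsto\hat x_1^{\otimes l}$, which is odd and has norm one. This gives
\[
\E\langle\hat X_1,\hat X_1'\rangle^l=\sum_{j\ge1}\pi_{l,j}r^j\in[0,r]
\]
for a probability vector $(\pi_{l,j})_{j\ge1}$. For $l=1$ the second identity in
\eqref{herm} gives
\[
\sum_jj\pi_{1,j}=T(q-1)\,\E|X_1|^{-2}=\frac{q-1}{q-2}\le2 ,
\]
so $\E\langle\hat X_1,\hat X_1'\rangle\ge r^2$ by Jensen's inequality. Expanding
$\sinh$ and using the independence of the blocks, we obtain
\[
a^2e^{-1}(1-t/T)^{2n}\le m(t)^2\le(1-t/T)^n\le e^{-nt/T}.
\]
Hence $\int_0^Tm^2\,dt\ge c/n$, $\int_0^T\sqrt{tm}\,dt\le Cn^{-3/2}$, and
$\int_0^Tm\,dt\le C/n$.

Given the sample points, $(h(X_i))_{i\le N}$ has law $\mathrm N(0,\Sigma)$ with
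$\Sigma_{ii'}=Q(X_i,X_{i'})$. Its total variation distance from $\mathrm N(0,I)$ is
at most $2\|\Sigma-I\|_F$, where $\|\cdot\|_F$ is the Frobenius norm. This is
trivial if $\|\Sigma-I\|_F>1/2$. Otherwise the eigenvalues $\lambda_i$ of
$\Sigma-I$ lie in $[-1/2,1/2]$, the relative entropy is
$\frac12\sum_i(\lambda_i-\ln(1+\lambda_i))\le\frac12\sum_i\lambda_i^2$, and
Pinsker's inequality applies. Moreover $\E\|\Sigma-I\|_F^2=N(N-1)q^{-n}$. Thus
\ref{t2} holds for $\psi$ with the bound $2Nq^{-n/2}$.

Finally, let $\psi_n$ be the continuous function obtained by replacing $\hat x_j$
with $x_j/\max\{|x_j|,\delta\}$. It differs from $\psi$ only on a deterministic set
whose $\gamma_T$-measure tends to zero as $\delta\to0$. For small $\delta$ this
gives \ref{t2}. The function $m$ converges uniformly as $\delta\to0$, so the three
integral bounds persist, and \eqref{resp1} gives \ref{t1}.
\end{proof}

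\subsection{Random sign patterns}

\begin{setting}\label{setgrid}
Let $K\in\N$, $\ell_1=1/d$, $\ell_0=1/(Kd)$, and $\delta=\ell_0/(64d)$. Put
$\mathbb G=\ell_0\Z\cup\{v\in\R\colon|v|\ge d\}$ and
\[
\chi(x)=\min\Bigl\{1,\max\Bigl\{0,\ \delta^{-1}\min_{l\le d}
\operatorname{dist}(x_l,\mathbb G)-1\Bigr\}\Bigr\}.
\]
For $i\in\{0,1\}$ and $x\in(-d,d)^d$ let $I_i(x)\in\{0,1\}^n$ be the binary code of
the cell index $(\lfloor x_l/\ell_i\rfloor)_{l\le d}$. The length $n=O(d\ln d)$ is
the same for both $i$, and $n\ge d$. Let $\omega\colon\{0,1\}^n\to\{-1,1\}$ be a
random function with
\begin{equation}\label{pair}
|\E[\omega(I)\omega(I')]|\le d^{-20}\qquad\text{for all }I\ne I'.
\end{equation}
Either let $a,b,\sg$ be as in \eqref{resp1} and put $\alpha=a$, or assume $f\in
C^2$, let $a,b,\sg$ be as in \eqref{resp2}, and put $\alpha=\delta$. Let $b_d$ be a
multiple of $d^{-9}$ with $|b_d-b|\le d^{-9}$, and put
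\[
\psi_i(x)=\alpha\,\chi(x)\,\omega(I_i(x)),\qquad g_i=b_d+\psi_i,
\]
where $\psi_i=0$ outside $(-d,d)^d$.
\end{setting}

The function $\chi$ vanishes near the boundaries of the cells of both grids. Hence
$g_i$ is $(\alpha/\delta)$-Lipschitz continuous, and its restriction to a small
neighborhood of any point $x$ depends on $\omega$ at most through $\omega(I_i(x))$.
For large $d$ we have $g_i\in\G_d$.

\begin{lemma}\label{grid}
There is a $K\in\N$ such that in Setting~\ref{setgrid} it holds for all
sufficiently large $d$ that
\[
|\E u^{g_1}(T,0)-\E u^{g_0}(T,0)|\ge c\,\alpha^2d^{-4}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{grid}]
In this proof $c$ and $C$ do not depend on $K$, while the meaning of ``large $d$''
may. Let $\alpha M_i(t)$ be the function \eqref{mdef} for $\psi_i$. By \eqref{pair},
\begin{equation}\label{same}
\bigl|M_i(t)^2-\E\bigl[\chi(X)\chi(X')\,
\mathbf 1\{X,X'\text{ lie in the same $\ell_i$-cell}\}\bigr]\bigr|\le d^{-20}.
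\end{equation}

Consider a centered normal variable of variance at least $T/2$. The density of its
remainder modulo $\ell_i$ is a Riemann sum divided by $\ell_i$. It therefore differs
from $1/\ell_i$ by at most the total variation of the normal density, and for large
$d$ it lies in $[1/(2\ell_i),2/\ell_i]$. Let $t\le T/2$ and condition on
$\zeta,\zeta'$ in \eqref{mdef}. The first coordinates of $X$ and $X'$ lie in
different intervals of the $\ell_i$-grid exactly when the remainder of $\xi_1$ lies
in a set of length $\min\{\ell_i,|\zeta_1-\zeta_1'|\}$. The probability $q_i(t)$ of
this event thus satisfies
\[
c\min\{1,\sqrt t/\ell_i\}\le q_i(t)\le3\sqrt t/\ell_i ,
\]
and $X,X'$ share a cell with probability $(1-q_i(t))^d$. Together with
\eqref{same}, and with the monotonicity of $M_i$ for $t\ge T/2$, this shows for
large $d$ and all $t\in[0,T]$ that
\begin{equation}\label{Mup}
M_i(t)^2\le\exp(-cd\sqrt t/\ell_i)+2d^{-20}.
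\end{equation}

The same density bound gives
$\P(\chi(X)<1)\le8d\delta/\ell_0+d\,\P(|X_1|\ge d)\le1/6$ for large $d$. For
$t\le d^{-4}/324$ we also have $dq_1(t)\le1/6$. For such $t$, \eqref{same} yields
$M_1(t)^2\ge1-\frac26-\frac16-d^{-20}\ge\frac13$. Combining this with \eqref{Mup},
we obtain
\[
\int_0^TM_1^2\,dt\ge cd^{-4},\qquad
\int_0^T\sqrt{tM_1}\,dt\le Cd^{-5},\qquad
\int_0^TM_0\,dt\le CK^{-2}d^{-4}+Cd^{-10}.
\]
Moreover $M_0^2\le M_0$, and $M_i(\tau)\le Cd^{-10}$ for fixed $\tau>0$ and large
$d$.

If $\alpha=a$ we apply \eqref{resp1}. If $\alpha=\delta$ we apply \eqref{resp2} and
note that $\alpha d^{-10}=o(\alpha^2d^{-4})$. In both cases
\[
J(\psi_1)-J(\psi_0)\ge\bigl(c-CK^{-2}-o(1)\bigr)\alpha^2d^{-4},
\]
and we fix $K$ with $CK^{-2}\le c/2$. Replacing $b$ by $b_d$ changes the solutions
by at most $e^{LT}d^{-9}=o(\alpha^2d^{-4})$.
\end{proof}

\begin{lemma}\label{net}
Assume Setting~\ref{setgrid}, and assume that every realization of $\omega$ is
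computed by a Boolean circuit whose size is bounded by a fixed polynomial in $d$.
Then there is a $\kappa\in\N$ such that $g_0,g_1\in\Net_{d,\kappa}$ for all large
$d$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{net}]
The function $\operatorname{dist}(\cdot,\mathbb G)$ is continuous and piecewise
linear with $O(d^2)$ pieces. Outside the $\delta$-neighborhood of $\mathbb G$, each
bit of $\lfloor x_l/\ell_i\rfloor$ agrees with a continuous piecewise linear
function with $O(d^2)$ pieces and slopes at most $1/\delta$. On Boolean inputs, AND
and NOT are computed by $\max\{0,z+z'-1\}$ and $1-z$. Clipping the output of the
simulated circuit, we get a ReLU network $\beta\colon\R^d\to[0,1]$ with
$\beta=(1+\omega\circ I_i)/2$ wherever $\chi>0$. Then
$g_i=b_d+\alpha(2\min\{\chi,\beta\}-\chi)$ on all of $\R^d$. Minima and maxima are
ReLU networks, and all sizes and weights are polynomially bounded.
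\end{proof}

\section{Computational complexity analysis}\label{s4}

We now prove the three theorems. Theorem~\ref{th1} uses Lemmas~\ref{stab},
\ref{regress}, and~\ref{tensor}. Theorem~\ref{th2} uses Lemmas~\ref{grid}
and~\ref{net}. Theorem~\ref{th3} uses only Section~\ref{s2}.

The first two lower bounds rely on one observation. Let $g_0,g_1$ be random initial
values, let $A(g)\in[-R,R]$ be the output of an algorithm, and assume that
$\E|A(g)-u^g(T,0)|\le\eps$ for every realization $g$ of $g_0$ or $g_1$. Then
\begin{equation}\label{twopoint}
|\E u^{g_1}(T,0)-\E u^{g_0}(T,0)|\le2\eps+|\E A(g_1)-\E A(g_0)| .
\end{equation}

\subsection{Complexity analysis in the case of independent paths}

\begin{proof}[Proof of Theorem~\ref{th1}]
\emph{Lower bound.} By Lemma~\ref{tensor}\ref{t1} there are $c_1>0$ and $K\in\N$
such that $J(\psi_k)-J(\psi_{Kk})\ge c_1/k$ for all large $k$ and all $q\ge3$ with
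$Kkq\le d$. Put
\[
k=\Bigl\lfloor\frac{\min\{c_1,1/K\}}{3\eps}\Bigr\rfloor,\qquad
q=\Bigl\lfloor\frac d{Kk}\Bigr\rfloor .
\]
For small $\eps$ and $d\ge1/\eps$ we have $c_1/k\ge3\eps$ and
$q\ge\lfloor3\eps d\rfloor\ge\max\{3,(e+\eps d)^{1/2}\}$. Let $g_1=b+\psi_k$ and
$g_0=b+\psi_{Kk}$. By Lemma~\ref{tensor}\ref{t2}, the laws of $N$ samples of $g_1$
and of $g_0$ have total variation distance at most $6Nq^{-k/2}$. Hence
\eqref{twopoint} gives $\eps\le12RNq^{-k/2}$, that is,
\[
\ln N\ge\tfrac k4\ln(e+\eps d)-\ln(12R/\eps).
\]
Since $k\ge c/\eps$, the lower bound follows for small $\eps$.

\emph{Upper bound.} Let $S=T$. Let $p$ be the polynomial of Lemma~\ref{regress} for
$s=T$ and $Y_i=g(X_i)$, and return $A=u^p(T,0)$. This number is determined by the
samples. By \eqref{decay},
\[
\|P_t(g-p)\|_t\le\|\Pi_k^0g-p\|_0+B(1-t/T)^{(k+1)/2}.
\]
The last term vanishes at $t=T$, and its integral over $[0,T]$ is $2BT/(k+3)$.
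Lemmas~\ref{stab} and~\ref{regress} therefore give
\[
\bigl(\E|A-u^g(T,0)|^2\bigr)^{1/2}\le
C\Bigl(\frac1N\binom{d+k}k\Bigr)^{1/2}+\frac Ck .
\]
It suffices to take $k=\lceil C/\eps\rceil\ge1/\eps$ and
$N=\lceil C\eps^{-2}\binom{d+k}k\rceil$. The claim follows from
$\binom{d+k}k\le(e(1+\eps d))^k$.
\end{proof}

\subsection{Complexity analysis in the case of training algorithms}

We use the following consequence of \cite{GGM,HILL}. If there is a one-way function
secure against circuits of polynomial size, then there are random functions
$\omega_n\colon\{0,1\}^n\to\{-1,1\}$, $n\in\N$, with two properties. Their
realizations have circuits whose size is bounded by a fixed polynomial in $n$. No
family of oracle circuits of polynomial size distinguishes $\omega_n$ from a
uniformly random function with more than negligible advantage, where
\emph{negligible} means eventually smaller than every negative power of $n$.

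\begin{proof}[Proof of Theorem~\ref{th2}]
We work in Setting~\ref{setgrid} with $K$ from Lemma~\ref{grid}. For $\alpha=a$ the
gap in Lemma~\ref{grid} is of order $d^{-4}$ and the Lipschitz constant
$\alpha/\delta$ is of order $d^2$. For $\alpha=\delta$ the gap is of order $d^{-8}$
and the Lipschitz constant is $1$. By \eqref{twopoint} it suffices to choose, in
each case,  a function $\omega$ satisfying \eqref{pair} for which
$|\E A(g_1)-\E A(g_0)|$ is negligible in $d$.

\emph{Case \ref{c1}.} Let $\omega$ be uniformly random. Let $A'$ be the algorithm
which follows $A$, but stops with output $0$ as soon as a new query point would
violate the separation. Then $|\E A(g_i)-\E A'(g_i)|\le2R\,2^{-d}$. Distinct query
points of $A'$ lie in distinct cells of both grids. The answer at a new point $x$ is
therefore obtained from $b_d\pm\alpha\chi$ by choosing a fair sign independent of
the past. This description does not involve $i$, so $A'(g_0)$ and $A'(g_1)$ have the
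same law.

\emph{Case \ref{c2}.} Let $\omega(I)=(-1)^{z_0+\langle z,I\rangle}$ with $(z_0,z)$
uniform in $\{0,1\}^{1+n}$. Its values are fair and pairwise independent, and
Lemma~\ref{net} applies. For a statistical query $(\varphi,\mu)$ write
\[
\varphi(x,g_i(x))=\varphi_0(x)+\varphi_1(x)\,\omega(I_i(x)),
\]
where $\varphi_0$ and $\varphi_1$ are half the sum and half the difference of
$\varphi(x,b_d\pm\alpha\chi(x))$. They depend neither on $i$ nor on $\omega$, and
$\varphi_1=0$ outside $(-d,d)^d$. Every cell has $\mu$-measure at most
$d^{d/2}d^{-d}$, so pairwise independence gives
\[
\E\Bigl|\int\varphi_1\cdot(\omega\circ I_i)\,d\mu\Bigr|^2
\le\sum_{\text{cells }E}\mu(E)^2\le d^{-d/2}.
\]
Let the adversary answer $\int\varphi_0\,d\mu$ whenever this is admissible. Consider
the run in which all answers have this form. It is independent of $i$ and $\omega$.
By Chebyshev's inequality, one of its at most $2^d$ answers is inadmissible with
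probability at most $8^dd^{-d/2}$. Hence
$|\E A(g_1)-\E A(g_0)|\le4R\,8^dd^{-d/2}$.

\emph{Case \ref{c3}.} Let $\omega=\omega_n$ be pseudorandom. A test with two oracle
calls shows that \eqref{pair} holds for large $d$, and Lemma~\ref{net} applies. A
query to $g_i$ at a rational point can be answered exactly, in polynomial time, with
at most one call to $\omega$. The separation can be checked in polynomial time. Thus
an oracle circuit of polynomial size can run the algorithm $A'$ from case~\ref{c1}
and accept with probability $(A'+R)/(2R)$, up to an exponentially small rounding
error. Consequently $\E A'(g_i)$ changes only by a negligible amount when $\omega$ is
replaced by a uniformly random function. For that function the two expectations
coincide, as shown in case~\ref{c1}.
\end{proof}

\subsection{Complexity analysis in the case of the solution function}

Throughout this subsection let $S=T+\sigma^2$ and
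$\rho=r(0,T)=(1+T/\sigma^2)^{-1/2}$. The error in Theorem~\ref{th3} is then measured
in $\|\cdot\|_T$. The Lipschitz function $f$ is arbitrary.

\begin{proposition}\label{upper}
For all $k\in\N$ and $\eta\in(0,1]$ it holds that
\[
N^{\mathrm{fun}}\bigl(d,C(\rho^k+\eta)\bigr)\le Ck\,\eta^{-5}\binom{d+k}k .
\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{upper}]
Write $u=u^g$ and $t_j=jT/k$ for $j\in\{0,\dots,k\}$. For each $j$ draw
$\lceil\eta^{-2}\binom{d+k}k\rceil$ independent points from $\gamma_{S-t_j}$, and
estimate $u(t_j,\cdot)$ at each of them by an independent run of the algorithm in
Proposition~\ref{mlp}. Lemma~\ref{regress} gives polynomials $p_j$ of degree at most
$k$ for which $\eta_j=\|\Pi^{t_j}_ku(t_j)-p_j\|_{t_j}$ satisfies
$\E\eta_j^2\le C\eta^2$. This uses the stated number of values of $g$, and no
further values are needed.

Put $v_0=p_0$. Given $v_j$, let $\tilde v_j$ solve \eqref{fix} on $[t_j,t_{j+1}]$
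with $\tilde v_j(t_j)=v_j$, and put
\[
v_{j+1}=p_{j+1}+(I-\Pi_k^{t_{j+1}})\,\tilde v_j(t_{j+1}).
\]
The algorithm returns $v_k$. Let $e_j=\|(I-\Pi^{t_j}_k)(u(t_j)-v_j)\|_{t_j}$. Then
$e_0\le B$ and $\|u(t_j)-v_j\|_{t_j}\le e_j+\eta_j$. Lemma~\ref{stab} gives
$\|u(s)-\tilde v_j(s)\|_s\le e^{LT}(e_j+\eta_j)$ for $s\in[t_j,t_{j+1}]$. Apply
$I-\Pi_k^{t_{j+1}}$ to the difference of the equations for $u$ and $\tilde v_j$, and
use \eqref{decay}. With $r_j=r(t_j,t_{j+1})$ this yields
\[
e_{j+1}\le r_j^k\,e_j+\frac{LTe^{LT}}k(e_j+\eta_j).
\]
Since $r_j^{-2}\le1+T/(k\sigma^2)$, we have $r_j^k\ge e^{-T/(2\sigma^2)}$. Therefore
$e_{j+1}\le r_j^k(1+C/k)e_j+C\eta_j/k$. As $\prod_jr_j=\rho$, iteration gives
$e_k\le C(\rho^k+k^{-1}\sum_{j<k}\eta_j)$. Hence
$(\E\|u(T)-v_k\|_T^2)^{1/2}\le C(\rho^k+\eta)$.
\end{proof}

\begin{proposition}\label{lower}
Let $k\ge4$ and assume that $q=\lfloor d/k\rfloor\ge8k$. If
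$N^{\mathrm{fun}}(d,\eps)\le q^k/k$, then $\eps\ge c\rho^k/k$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{lower}]
Split the first $kq$ coordinates into blocks $x_1,\dots,x_k\in\R^q$. Let $\theta$ be
standard normal in $\R^{q^k}$, let $\phi(z)=\max\{-k,\min\{k,z\}\}$, and put
\[
h(x)=(Sq)^{-k/2}\sum_{I\in\{1,\dots,q\}^k}\theta_I\prod_{j=1}^k(x_j)_{I_j},
\qquad g=\frac Bk\,\phi(h)\in\G_d .
\]
The functions $S^{-k/2}\prod_j(x_j)_{I_j}$ are distinct elements of the Hermite
basis of $L^2(\gamma_S)$ of degree $k$. Hence $\E\|h\|_0^2=1$ and
$S\,\E\|\nabla h\|_0^2=k$. For fixed $x$, the variable $h(x)$ is normal with variance
$\prod_j|x_j|^2/(Sq)$. This gives $\E\int h^4\,d\gamma_S=3(1+2/q)^k\le4$. Since
$|z-\phi(z)|\le z^2/(4k)$, it follows that
\begin{equation}\label{clip}
\bigl(\E\|h-\phi(h)\|_0^2\bigr)^{1/2}\le\frac1{2k}.
\end{equation}

Consider an algorithm with error at most $\eps$ which uses at most $q^k/k$ values.
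At each of its points reveal $h(x)$, which determines $g(x)$ and is a linear
functional of $\theta$. Condition on the internal randomness and on the revealed
values. By induction over the queries, $\theta$ is then Gaussian, and its covariance
is the orthogonal projection onto the common kernel of the revealed functionals.
This kernel has dimension at least $q^k(1-1/k)$.

Let $\theta'$ be a conditionally independent copy of $\theta$, with corresponding
$h'$ and $g'$, and let $w=u^g-u^{g'}$. The algorithm returns the same function for
$g$ and $g'$, and $\theta'$ has the same joint law with this function as $\theta$.
Therefore
\begin{equation}\label{close}
\E\|w(T)\|_T^2\le4\eps^2 .
\end{equation}
On the other hand $\E\|h-h'\|_0^2\ge2(1-1/k)$. With \eqref{clip} this gives
\[
\E\|w(0)\|_0^2\ge\frac{B^2}{k^2}\Bigl(\sqrt{2(1-1/k)}-\frac1k\Bigr)^2
\ge\frac{2B^2}{k^2}\Bigl(1-\frac2k\Bigr)^2 .
\]
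Conditional independence and $|\phi'|\le1$ give
$S\,\E\|\nabla w(0)\|_0^2\le2S\,\E\|\nabla g\|_0^2\le2B^2/k$. Consequently
\[
\bar\Lambda=\frac{S\,\E\|\nabla w(0)\|_0^2}{\E\|w(0)\|_0^2}
\le\frac k{(1-2/k)^2}\le k+16 .
\]
Apply Lemma~\ref{backward} to each realization with $g\ne g'$. Then apply Jensen's
inequality to the convex function $\Lambda\mapsto\rho^{2\Lambda}$ under the
probability measure with density proportional to $\|w(0)\|_0^2$. We obtain
\[
\E\|w(T)\|_T^2\ge c\,\E\bigl[\rho^{2\Lambda_0}\|w(0)\|_0^2\bigr]
\ge c\,\rho^{2\bar\Lambda}\,\E\|w(0)\|_0^2\ge c\,\rho^{2k}k^{-2}.
\]
Comparison with \eqref{close} proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
Let $k_*=\ln(1/\eps)/\ln(1/\rho)$. All asymptotic statements below refer to
$\eps\searrow0$ and are uniform in $d\ge1/\eps$. Apply Proposition~\ref{upper} with
$k=k_*+O(1)$ and with $\eta$ a small multiple of $\eps$. Since
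$\binom{d+k}k\le(d+1)^k$ and $\ln(1/\eps)\le\ln d$, this gives
\[
\ln N^{\mathrm{fun}}(d,\eps)\le k\ln(d+1)+O(\ln(1/\eps))=(1+o(1))\,k_*\ln d .
\]
Next let $k$ be the largest integer with $c\rho^k/k>\eps$, where $c$ is the constant
in Proposition~\ref{lower}. Then $k=(1+o(1))k_*=O(\ln d)$, so the hypotheses of that
proposition hold for small $\eps$. It yields
\[
\ln N^{\mathrm{fun}}(d,\eps)\ge k\ln\lfloor d/k\rfloor-\ln k=(1+o(1))\,k_*\ln d .
\]
The theorem follows because $1/\ln(1/\rho)=2/\ln(1+T/\sigma^2)$.
\end{proof}

\end{document}
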